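# A short proof of the motivic Adams differential $d_7(\tau h_2^2H_1)=MPd_0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Isaksen, Wang and Xu computed the $\mathbb C$-motivic Adams spectral sequence of the sphere through the 90-stem. **This paper does not give a simpler proof of that whole theorem.** It gives a simpler proof of one part, the longest nonzero differential that they prove. The argument uses one threefold Toda bracket shuffle and no input beyond the 62-stem, and it identifies the source without eliminating other candidates. The same shuffle shows that $Md_0^3$ and $Mh_1d_0^3$ are boundaries.

## 1. Introduction

Everything is 2-complete. We write $\pi_s$ and $\pi_{s,w}$ for the classical and $\mathbb C$-motivic stable stems. The motivic Adams spectral sequence $E_r^{s,f,w}$ is graded by stem, filtration and weight. Elements are named as in [IWX].

### Previous results

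Isaksen [I] computed the spectral sequence through the 59-stem, and Wang and Xu [WX] computed $\pi_{60}$ and $\pi_{61}$. The main theorem of [IWX] extends this to the 90-stem, with a few listed uncertainties. Its proof combines machine computation, the theorem of Gheorghe, Wang and Xu [GWX] on the cofiber $C\tau$, motivic modular forms, and many individual arguments.

Later work has shortened parts of that proof.

* Chua [C] computed the classical $d_2$ by machine and deduced longer differentials from a generalized Leibniz rule.
* Lin, Wang and Xu [LWX] produced machine proofs of many classical differentials.
* Burklund, Isaksen and Xu [BIX] settled some open cases and simplified some known ones.

This work also found an error in [IWX]. The correct classical value of $d_5(p_1+h_0^2h_3h_6)$ is $h_2^2C'+h_3(\Delta e_1+C_0)$. This changes $\pi_{70}$ and $\pi_{71}$ [BIX, §1.2]. The computation as originally tabulated therefore needs this correction.

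### What is proved here

**Theorem.**

(a) *The class $MPd_0\in E_2^{67,14,36}$ is zero on $E_8$. If no shorter differential hits it, then $\tau h_2^2H_1$ survives to $E_7$ and*
$$d_7(\tau h_2^2H_1)=MPd_0 .$$

(b) *The permanent cycles $Md_0^3\in E_2^{87,18,48}$ and $Mh_1d_0^3\in E_2^{88,19,49}$ are zero on $E_\infty$.*

These statements are due to [IWX]. What is new is their proof, which uses no lemma of [IWX]. Part (a) is stated in the form needed in a page-by-page computation, where $E_7$ is known before $d_7$.

The idea is the following. Toda's class $\epsilon$ lies in $\langle\eta,2,\nu^2\rangle$. So if $\beta\in\pi_{59}$ and $\eta\beta=0$, then
$$\beta\epsilon\in\langle\beta,\eta,2\rangle\,\nu^2\subseteq\pi_{61}\cdot\nu^2=0. \tag{1}$$
Keeping track of Adams filtration in (1) shows that the differential responsible starts on $h_2^2x$, with $x$ in stem 62 and filtration 5. There is only one possible nonzero product of this form.

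The vanishing of $\pi_{61}$ is also used in the proof in [IWX]. The method of tracking filtration by a total differential comes from synthetic homotopy theory [P, BHS, C].

## 2. Inputs

We use the following published results. In [I] and [WX], the classes $Mc_0$, $MP$ and $Md_0$ are called $B_8$, $x'$ and $B_{21}$.

**(A) Classical low stems** [T, BR]. The bracket $\langle\eta,2,\nu^2\rangle$ equals $\{\epsilon,\epsilon+\eta\sigma\}$. Of these two elements, only $\epsilon$ has Adams filtration at least 3. Also $\epsilon\bar\kappa=\kappa^2\ne0$ and $\eta\pi_{27}=0$.

**(B) Classical stems 60 to 62.** We have $\pi_{61}=0$, $\pi_{60}=\mathbb Z/4\{\bar\kappa^3\}$ and $d_3(D_3)\neq0$. The element $\{w\}\in\pi_{45}$ of filtration 9 satisfies $\eta\kappa\{w\}=2\bar\kappa^3$. See [WX, Theorems 1.9 and 3.1, and §2]. The class $h_5^2$ survives [BJM].

**(C) The motivic $E_2$-page in low filtration** [I].

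* $E_2^{54,f,28}=0$ for $f\le3$.
* The only nonzero element of $E_2^{61,f,32}$ with $f\le5$ is $D_3$, which has $f=4$.
* The groups $E_2^{62,f,32}$ with $f\le4$ are spanned by the classes $h_0^ih_5^2$.
* $E_2^{62,5,32}$ is spanned by $h_0^3h_5^2$, $\tau h_1D_3$ and $\tau H_1$.

**(D) Motivic stems through 59** [I].

1. There is $\theta\in\pi_{45,24}$, of filtration at least 3, such that $\tau\epsilon\theta$ is detected by $MP$. This combines the hidden $\epsilon$ extension with target $Mc_0$ and the hidden $\tau$ extension from $Mc_0$ to $MP$. We do not need to know which class detects $\theta$.
2. The class $Md_0$ detects an element $\beta\in\pi_{59,32}$.
3. There is $\omega\in\pi_{45,24}$ of filtration 9 that realizes to $\{w\}$.
4. The class $h_2^2g$ detects an element $\alpha\in\pi_{26,16}$ of order 2 that realizes to $\nu^2\bar\kappa$.
5. The only nonzero element of $E_\infty^{28,f,16}$ with $f\le8$ is $d_0^2$.

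**(E) Realization and $C\tau$** [DI; I, Chapter 6]. Betti realization induces a map of Adams spectral sequences. On homotopy groups it amounts to inverting $\tau$. There is an exact sequence
$$\pi_{s+1,w-1}C\tau\xrightarrow{q}\pi_{s,w}\xrightarrow{\tau}\pi_{s,w-1}\xrightarrow{i}\pi_{s,w-1}C\tau .$$
Here $\pi_{s,w}C\tau=\mathrm{Ext}^{2w-s,\,2w}_{BP_*BP}(BP_*,BP_*)$, and $iq$ is the Adams–Novikov $d_3$ up to sign. The Adams–Novikov 0-line vanishes in positive stems. In stem 61 the 1-line is $\mathbb Z/2\{\alpha_{31}\}$, and $d_3\alpha_{31}\ne0$ [R, §5.3].

## 3. Preliminaries

### Motivic forms of the classical relations

**Lemma 1.**

(i) *For $s>0$, realization $\pi_{s,w}\to\pi_s$ is injective if $2w-s\le3$ and bijective if $2w-s\le2$. In particular $\pi_{61,32}=0$.*

(ii) *The elements $\theta$ and $\beta$ of (D) can be chosen so that $\tau\eta\kappa\theta=0$ and $\tau\eta\beta=0$.*

The bijectivity statement is in [GI].

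*Proof.* (i) Put $c=2w-s$. The outer terms of the sequence in (E) lie on the Adams–Novikov lines $c-3$ and $c-2$, in positive stems. So $\tau\colon\pi_{s,w}\to\pi_{s,w-1}$ is injective for $c\le3$ and surjective for $c\le2$. Each multiplication by $\tau$ lowers $c$ by 2, and the claim follows.

(ii) Since $2\eta=0$, each of $\eta\kappa\theta$ and $\eta\beta$ realizes to $0$ or to $2\bar\kappa^3=\eta\kappa\{w\}$. If necessary, add $\omega$ to $\theta$ and $\kappa\omega$ to $\beta$, so that both products realize to zero. This preserves (D1) and (D2). Indeed, $\tau\epsilon\omega$ and $\kappa\omega$ have filtration at least 12, while $MP$ and $Md_0$ have filtration 10.

Let $y\in\pi_{60,32}$ be $\tau\eta\kappa\theta$ or $\tau\eta\beta$. By (i), $\tau y=0$. Hence $y=q(z)$ for some $z\in\pi_{61,31}C\tau=\mathbb Z/2\{\alpha_{31}\}$. Since $y$ is a multiple of $\tau$, we have $d_3z=\pm i(y)=0$. So $z=0$, and therefore $y=0$. ∎

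Fix these choices of $\theta$ and $\beta$.

### The filtered sphere

We recall the standard multiplicative form of the Adams exact couple; compare [GIKR, BHS]. Let $H$ be the motivic mod 2 Eilenberg–Mac Lane spectrum. Let $X_w^\bullet$ be the cosimplicial spectrum of maps $S^{0,w}\to H^{\wedge\bullet+1}$. Using levelwise connective covers, put
$$\Pi_{s,f,w}=\pi_s\operatorname{Tot}\big((X_w^\bullet)_{\ge s+f}\big).$$
These are the homotopy groups of a commutative ring in filtered graded spectra. They therefore have products and Toda brackets satisfying the usual shuffle formula. The structure map of the filtration is multiplication by an element $\lambda\in\Pi_{0,-1,0}$. We use three formal properties.

**(F1)** There is an exact sequence
$$\Pi_{s,f+1,w}\xrightarrow{\lambda}\Pi_{s,f,w}\xrightarrow{z\mapsto\bar z}E_2^{s,f,w}\xrightarrow{\delta}\Pi_{s-1,f+2,w}\xrightarrow{\lambda}\Pi_{s-1,f+1,w}.$$
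The map $z\mapsto\bar z$ is multiplicative, and $\delta(x\bar z)=\pm\delta(x)z$.

**(F2)** If $\delta x=\lambda^{r-2}y$, then $x$ survives to $E_r$ and $d_rx$ is the class of $\bar y$.

**(F3)** Inverting $\lambda$ gives $\pi_{s,w}$. The image of $\Pi_{s,f,w}$ consists of the elements of Adams filtration at least $f$, and the kernel is the $\lambda$-power torsion. An element detected by $x\in E_2^{s,f,w}$ has a lift $z\in\Pi_{s,f,w}$ with $\bar z=x$.

**Lemma 2.** *Let $z\in\Pi_{s,f,w}$ be nonzero and map to zero in $\pi_{s,w}$. Then there are $k\ge0$ and $x\in E_2^{s+1,f-2-k,w}$ with $\delta x=\lambda^kz\ne0$.*

*Proof.* By (F3) there is a largest $k$ with $\lambda^kz\ne0$. Apply (F1) to $\lambda^kz$. ∎

## 4. Proof of the theorem

### Part (a)

Lift $\tau,\eta,\nu,\kappa,\theta$ to $\Pi$ in filtrations $0,1,1,4,3$ respectively, keeping their names. Let $h\in\Pi_{0,1,0}$ lift 2. Then $\bar h=h_0$, the lift $\nu$ reduces to $h_2$, and the lift $\kappa$ reduces to $d_0$. By (D1), choose a lift $u\in\Pi_{53,10,28}$ of $\tau\epsilon\theta$ with $\bar u=MP$. Put
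$$a=\lambda\tau\kappa\theta\in\Pi_{59,6,31}.$$

**Step 1: $a\eta=0$, $\eta h=0$ and $h\nu^2=0$.**

By Lemma 1, all three products map to zero in $\pi_{*,*}$.

Suppose that $a\eta\in\Pi_{60,7,32}$ is nonzero. Lemma 2 gives a nonzero $x\in E_2^{61,5-k,32}$ with $\delta x=\lambda^ka\eta$. By (C), $k=1$ and $x=D_3$. Thus $\delta D_3$ is divisible by $\lambda^2$, and $D_3$ survives to $E_4$. After realization, this contradicts $d_3(D_3)\ne0$.

If $\eta h$ or $h\nu^2$ were nonzero, Lemma 2 would give a class $x$ with $\delta x\ne0$. It would lie in stem 2 and filtration at most 0, or in stem 7 and filtration at most 1. The only candidate is $h_3$. But $h_3$ detects $\sigma$, so $\delta h_3=0$.

We may therefore choose
$$b\in\langle a,\eta,h\rangle\subseteq\Pi_{61,7,32}.$$

**Step 2: $b=\delta x$ for some $x\in E_2^{62,5,32}$.**

By (B) and Lemma 1(i), a classical element detected by $h_5^2$ lifts to $\pi_{62,32}$. The lift has filtration at most 2, so by (C) it is detected by $h_5^2$. Hence $\delta(h_0^ih_5^2)=0$ for all $i$.

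If $b=0$, take $x=0$. Otherwise Lemma 2 applies, since $\pi_{61,32}=0$. It gives $x\in E_2^{62,5-k,32}$ with $\delta x=\lambda^kb\ne0$. By (C) and the previous paragraph, $\delta$ vanishes on this group when $k\ge1$. So $k=0$.

**Step 3: $b\nu^2=\pm\lambda^5\kappa u$.**

The shuffle formula
$$\langle a,\eta,h\rangle\nu^2=\pm\,a\langle\eta,h,\nu^2\rangle$$
gives $b\nu^2=\pm ae$ for some $e\in\langle\eta,h,\nu^2\rangle\subseteq\Pi_{8,3,5}$. The image of $e$ in $\pi_8$ lies in $\langle\eta,2,\nu^2\rangle$ and has filtration at least 3. By (A) and Lemma 1(i), $e$ is a lift of $\epsilon\in\pi_{8,5}$.

It follows that $\lambda\tau e\theta-\lambda^5u\in\Pi_{53,5,28}$ maps to zero in $\pi_{53,28}$. If it were nonzero, Lemma 2 would give a nonzero element of $E_2^{54,3-k,28}$, contrary to (C). Therefore
$$ae=\kappa\cdot\lambda\tau e\theta=\lambda^5\kappa u .$$

**Step 4: conclusion.**

By (F1) and Steps 2 and 3,
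$$\delta(h_2^2x)=\pm b\nu^2=\pm\lambda^5\kappa u .$$
The element $\kappa u$ reduces to $MPd_0$. By (F2), $h_2^2x$ survives to $E_7$ and
$$d_7(h_2^2x)=MPd_0 .$$
In particular, $MPd_0$ is zero on $E_8$.

Since $h_0h_2^2=0$ and $h_1h_2=0$, (C) shows that $h_2^2x$ is either $0$ or $\tau h_2^2H_1$. If $MPd_0$ is nonzero on $E_7$, it must be the latter. ∎

### Part (b)

Here we work in $\pi_{*,*}$. With $\alpha$ as in (D4), choose $j\in\langle\eta,2,\alpha\rangle\subseteq\pi_{28,17}$. By Lemma 1,
$$\tau\beta j\in\tau\beta\langle\eta,2,\alpha\rangle=\pm\langle\tau\beta,\eta,2\rangle\,\alpha\subseteq\pi_{61,32}\cdot\alpha=0 .$$

The realization of $j$ lies in $\langle\eta,2,\nu^2\bar\kappa\rangle$. By (A), this bracket contains $\epsilon\bar\kappa=\kappa^2$. Its indeterminacy is $\eta\pi_{27}+\pi_2\cdot\nu^2\bar\kappa=0$. So $\tau j\in\pi_{28,16}$ realizes to $\kappa^2$, which has filtration 8. Hence $\tau j$ has filtration at most 8, and by (D5) it is detected by $d_0^2$.

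Since $\beta$ is detected by $Md_0$ and $\beta\cdot\tau j=0$, the product $Md_0\cdot d_0^2$ is zero on $E_\infty$. So is its product with $h_1$. ∎

## 5. What is simplified, and what is not

The proof of the $d_7$ in [IWX] passes through five auxiliary lemmas. Four compute the brackets
$$\langle\kappa,2,\eta\rangle,\qquad\langle\kappa,2,\eta,\nu\rangle,\qquad\langle\eta,2,4\bar\kappa_2\rangle,\qquad\langle\tau\eta^2\bar\kappa,8,\bar\kappa_2\rangle,$$
and the fifth establishes a hidden $\nu$ extension on $\tau h_1H_1$. That route uses three fourfold brackets, Moss's convergence theorem, and inspection of the charts up to stem 68. The proof above needs none of these.

Three further differentials are deduced in [IWX] from the statements of our theorem:
$$d_6(h_2^2H_1)=Mc_0d_0,\qquad d_6(\Delta g_2g)=Md_0^3,\qquad d_4(\tau h_2B_5g)=Mh_1d_0^3 .$$
These deductions eliminate other candidates on the chart, and I have not replaced those eliminations. Part (b) does remove the dependence of the last two differentials on a relation in the 67-stem.

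The rest of the 90-stem computation, including its machine input, is not reproved here.
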